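# Trapping Rate and Transient Superdiffusion on a Weakly Disordered Ratchet Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particle trapping on an overdamped rocking ratchet with weak Gaussian disorder is analyzed directly from the equation of motion. Earlier work postulated a constant trapping probability per unit length, $\alpha_P$, and took its value from simulations. We prove that the trapping position becomes exponentially distributed as the disorder weakens, and we calculate $\alpha_P$. At any fixed frequency with positive current, $\alpha_P$ is exponentially larger than the density of obstacles that resist the peak driving force. For slow driving of moderate amplitude we obtain an asymptotically exact formula, prefactor included. With no adjustable parameter, it gives the two published simulation values to about 12%. For strong driving and short correlation length a different trap takes over, made of two distant obstacles that the drive could overcome separately. The exponent of the trapping length then stays bounded as the amplitude grows. We also prove the scaling limit of the trajectory and of all its moments. The superdiffusion exponent is 3, and the reported value 2.82 is a crossover slope.

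## 1. INTRODUCTION

Weak quenched disorder can change transport on a periodic potential drastically [1, 2]. On rocking ratchets it produces diffusion even without thermal noise [3], and this diffusion may be anomalous [4].

Zarlenga, Larrondo, Arizmendi and Family [5] traced the anomaly to trapping. For a bounded, piecewise constant random force they found traps in which the particle oscillates over several wells, and they classified these traps numerically. Denisov et al. [6] obtained the mean transport distance exactly for a random sawtooth potential with independent segments and a square-wave drive. Mode locking in disordered circle maps, with increments that are always positive, was studied in [7].

The closest work is that of Zarlenga, Frontini, Family and Arizmendi [8], who considered a smooth ratchet with correlated Gaussian disorder. They identified traps with points where the force remains negative at the peak of the drive. They assumed a constant trapping probability per unit length $\alpha_P$ and a common velocity for all untrapped particles. From these assumptions they obtained an exponential trapping density, an expression for the second cumulant $C_2$, and an exponent $\beta=2.82$. The rate $\alpha_P$, which fixes the length and time scales of the transient, was not calculated.

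In this work we prove the exponential law and the form of $C_2$ without those assumptions, in the limit of weak disorder. Our main result is the determination of $\alpha_P$. It shows that the criterion of [8] is sufficient for trapping but misses almost all traps at fixed frequency. For strong driving it does so even in the adiabatic limit.

Several ideas are borrowed. Optimal fluctuations of Gaussian potentials have been used for thermally activated motion [9]. The local balance in Sec. 5 is the one that governs a temporary overshoot of a saddle-node threshold [10]. The block argument in Sec. 3 comes from extreme value theory [11]. Cubic growth of the variance due to rare obstacles is known for the driven Lorentz gas [12, 13].

The paper is organized as follows. Sec. 2 introduces the model and the estimates used throughout. In Sec. 3 we derive the exponential law and a variational formula for its rate. In Sec. 4 we ask which traps dominate under slow driving. In Sec. 5 we calculate the rate with its prefactor and compare it with the simulations of [8]. Sec. 6 treats the anomalous diffusion, and Sec. 7 contains our conclusions.

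## 2. MODEL

The dimensionless equation of motion of [8] is

$$\dot z=b(z)+\Gamma\sin\Omega\tau,\qquad b=(1-\sigma)F+\epsilon\xi,\qquad F(z)=\cos z+\tfrac12\cos 2z, \tag{1}$$

with $z(0)=0$. Here $\epsilon=\sigma\sqrt{17/32}/\Lambda$ is the rms random force, and $\xi$ is a centered stationary Gaussian process with covariance

$$r(z)=(1-z^2/\Lambda^2)\,e^{-z^2/2\Lambda^2},\qquad -r''(0)=3/\Lambda^2. \tag{2}$$

The ratchet force has maximum $3/2$. Its minimum $-3/4$ is attained at $\pm z_*$ modulo $2\pi$, where $z_*=2\pi/3$ and $F''(z_*)=3/2$. We write

$$\Delta=\Gamma-\tfrac34>0,\qquad \theta=\Omega\tau,\qquad T=2\pi/\Omega .$$

A well is an interval $[2\pi(n-1),2\pi n]$. We let $\epsilon\to0$ at fixed $\Gamma$ and $\Lambda$, in one of two ways:

* **fixed frequency:** $\Omega$ is constant (we then put $p=2$);
* **slow driving:** $\Omega\to0$ with $\Omega\ge\epsilon^p$, for some fixed $p\ge2$.

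The letters $c,C$ denote positive constants independent of $\epsilon$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

### 2.1 The clean ratchet

Under a constant force $f$ the mean velocity $v(f)$ is continuous and vanishes on $[-3/2,3/4]$. Elsewhere it equals $\langle(f+F)^{-1}\rangle^{-1}$, where brackets denote the average over a well. Since $F=(\cos z+\frac12)^2-\frac34$, partial fractions give, above the respective thresholds,

$$v_\pm(f):=|v(\pm f)|=s_\pm\sqrt{2|s_\pm-f|},\qquad s_\pm=\sqrt{f^2\pm f-3/4}. \tag{3}$$

For $f>3/2$ we also have

$$\frac1{v_-}-\frac1{v_+}=2\sum_{k=3,5,\dots}\frac{\langle F^k\rangle}{f^{k+1}}>0 . \tag{4}$$

Indeed $\langle F^3\rangle=3/8$, and every term is nonnegative because the Fourier coefficients of $F$ are.

At constant force, the displacement in a time $\tau$ is within $2\pi$ of $v(f)\tau$. Divide a phase interval $I\subset[0,2\pi]$ into short pieces and compare with constant forces on each piece. For $b=F+\mu$, the displacement $[z]_I$ over $I$ then satisfies

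$$\Omega\,[z]_I\to\int_I v(\Gamma\sin\theta+\mu)\,d\theta\qquad(\Omega\to0), \tag{5}$$

uniformly in $I$ and in the starting point.

Let $V(\mu,\Omega)$ be the mean velocity of the driven system with $b=F+\mu$. By the theory of rotation numbers [14], it is continuous in $\mu$, and the displacement in $n$ periods is within $2\pi$ of $nTV(\mu,\Omega)$. It is positive exactly when every point advances in one period.

We write $V$ for $V(0,\Omega)$, or for its limit under slow driving, and assume $V>0$. Under slow driving this is automatic, by Eqs. (4) and (5).

### 2.2 Traps

Let $P(z)$ be the position after one period of a particle starting at $z$ with phase zero. Orbits do not cross, so $P$ increases with $z$ and with the force. We call $z$ a *trap* if $P(z)\le z$, and let $Z$ be the first trap in $[0,\infty)$. If $Z>0$, then $P^n(0)$ increases to $Z$. Thus $Z$ is the trapping position.

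The criterion of [8] is $b(z)\le-\Gamma$. Such a point is a trap, and we call it *static*.

We introduce two auxiliary lengths, with $T\ll R\ll\ell$, and define the rate by

$$R=2\pi\lceil\epsilon^{-p-1}\rceil,\qquad \ell=\lceil1/\epsilon\rceil R,\qquad \alpha_P=\Pr(Z\le\ell)/\ell . \tag{6}$$

Eq. (9) below shows that $1/\alpha_P$ is the trapping length. We also put $W=[-R,\ell+R]$.

### 2.3 Gaussian estimates

An event has *cost* at least $s$ if its probability is at most $\exp[-(s-o(1))/\epsilon^2]$. A uniform bound of this kind survives a union of polynomially many events in $1/\epsilon$. A static trap at $z_*$ has cost exactly $\Delta^2/2$, so

$$\Pr(Z\le2\pi)\ge\exp[-(\Delta^2/2+o(1))/\epsilon^2]. \tag{7}$$

Events of cost at least $\Delta^2$ are therefore *negligible*, and we discard them.

The Borell–TIS inequality [15] gives, for any interval $I$ and $k\le2$,

$$\Pr\Big(\sup_I|\xi^{(k)}|>x\Big)\le C(1+|I|)\,e^{-cx^2}. \tag{8}$$

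Apart from a negligible event, we thus have $|b|,|b'|\le M$ on $|z|\le e^{\Delta^2/\epsilon^2}$, for a large constant $M$. A particle in this range moves $o(R)$ in one period.

We will also use the following bound.

**(G)** Take a fixed number of points $y_i\in W$ for which the matrix $r(y_i-y_j)$ has norm at most $N$. Then the event $\epsilon^2\sum\xi(y_i)^2\ge a$ has cost at least $a/2N$.

This is the chi-square tail bound. We may take $N=C$ when the points are at least one unit apart, and $N=1+o(1)$ when their distances diverge. The points may depend on the disorder. Indeed, moving them to a grid of mesh $\epsilon$ changes $\epsilon\xi$ by $O(\epsilon)$, and the grid offers polynomially many choices.

## 3. TRAPPING PROBABILITY

We show that, in both limits,

$$\Pr(Z>x/\alpha_P)\to e^{-x}\qquad(x>0). \tag{9}$$

At fixed frequency we also show that

$$\alpha_P=\exp\Big[-\frac{S(\Omega)+o(1)}{\epsilon^2}\Big],\qquad 0<S(\Omega)<\frac{\Delta^2}2 . \tag{10}$$

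The action is

$$S(\Omega)=\inf\{\tfrac12\|h\|^2:\ G(h)\le0\},\qquad G(h)=\min_{0\le z\le2\pi}[P_{F+h}(z)-z]. \tag{11}$$

Here $P_{F+h}$ is the map for the force $F+h$, and $\|h\|^2=\int|\hat h(k)|^2\hat r(k)^{-1}dk/2\pi$ is the Cameron–Martin norm. By (G), the strict upper bound in Eq. (10) means that static traps make up an exponentially small part of the rate.

We will use the test function $h_L(z)=2r(\Lambda z/2L)$ for large $L$. It satisfies $h_L\ge1$ on $[-L,L]$. Since $\hat r\propto k^2e^{-k^2\Lambda^2/2}$, a change of scale gives $\|h_L\|=O(L^{3/2})$.

### 3.1 The action

Consider the separable Banach space of $C^1$ functions for which $(|h|+|h'|)/(1+|z|)$ vanishes at infinity, normed by the supremum of this ratio. The process $\xi$ belongs to this space, and $G$ is continuous on it.

The family $\epsilon\xi$ obeys a large deviation principle with speed $\epsilon^{-2}$ and good rate function $\|h\|^2/2$ [16]. The vanishing deterministic term $\sigma F$ does not alter this principle.

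The infima over $\{G\le0\}$ and $\{G<0\}$ coincide. This is because subtracting a small multiple of $h_L$, with $L$ large, strictly lowers $G$. Hence $\Pr(Z\le2\pi)=\exp[-(S+o(1))/\epsilon^2]$. The law of $b$ is invariant under shifts by $2\pi$, so

$$\Pr(Z\le2\pi)\le\Pr(Z\le\ell)\le\frac{\ell}{2\pi}\Pr(Z\le2\pi).$$

This gives the first part of Eq. (10).

Since $G(0)>0$ and the rate function is good, $S>0$. Now take $h=-\Delta\,r(\cdot-z_*)$, for which $\|h\|=\Delta$. The velocity at $z_*$ is $-\Gamma(1-\sin\theta)$, which is negative except at one instant. Therefore $G(h)<0$. By continuity $G((1-\delta)h)<0$ for some $\delta>0$, and so $S<\Delta^2/2$.

### 3.2 The exponential law

We need only Eq. (7) and the fact that $\{Z\le\ell\}$ has positive cost. For slow driving, the latter is proved independently in Sec. 4.2.

Let $Z_\mu$ be the first trap for the force $b-\mu$. Put $q_\mu(L)=\Pr(Z_\mu\le L)$ and $\mu_0=\ell^{-3}$. We first claim that

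$$q_\mu(L)/q_0(L)\to1\qquad\text{for }\mu=O(\mu_0),\quad 2\pi\le L\le\ell . \tag{12}$$

The Gaussian shift inequality [17] states that, for every measurable set $A$,

$$\big|\Phi^{-1}(\Pr(\xi+h\in A))-\Phi^{-1}(\Pr(\xi\in A))\big|\le\|h\| .$$

Along the relevant orbits, $b-\mu$ lies between the forces $b\pm|\mu|h_{2\ell}$. These correspond to shifts of $\xi$ of norm $O(\ell^{-3/2}/\epsilon)=o(\epsilon)$. By Eq. (7), $|\Phi^{-1}(q_0(L))|=O(1/\epsilon)$. The shifts therefore change the probability by a factor $1+o(1)$, which proves Eq. (12).

Next, $\xi$ is the convolution of white noise with a kernel proportional to $ze^{-z^2/\Lambda^2}$. Cut this kernel off smoothly between $|z|=R/8$ and $R/4$. The resulting force $\tilde b$ is independent on sets at distance at least $R/2$. The discarded field and its derivative have variance $O(e^{-cR^2})$. Hence $|\tilde b-b|\le\mu_0$ on $|z|\le e^{\Delta^2/\epsilon^2}$, apart from a negligible event.

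Call a block of wells *marked* if it contains a trap for $\tilde b-\mu$ whose orbit stays within $R/4$ of its starting point for one period. Blocks at distance at least $R$ are marked independently. A trap for $b-\mu+\mu_0$ implies a mark, and a mark implies a trap for $b-\mu-\mu_0$. By Eq. (12), a block of length $L\le\ell$ is marked with probability $(1+o(1))q_0(L)$.

The interval $[0,\ell]$ contains at least $c/\epsilon$ independent blocks of length $R$. Since $q_0(R)/\epsilon\to0$, it follows that $q_0(R)=O(\epsilon)\,q_0(\ell)$.

Now cover $[0,x/\alpha_P]$ by alternating blocks of lengths $\ell$ and $R$. There are $(x+o(1))/q_0(\ell)$ blocks of each kind. The probability of a trap in any short block tends to zero. The probability that no long block is marked is

$$[1-(1+o(1))q_0(\ell)]^{(x+o(1))/q_0(\ell)}\to e^{-x}.$$

Using marks at the levels $\mu\pm\mu_0$ as upper and lower bounds, we obtain Eq. (9) for $Z$, and also for every $Z_\mu$ with $\mu=O(\mu_0)$.

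## 4. TRAPS MADE OF TWO OBSTACLES

One might expect the static criterion to become exact for slow driving. There is, however, another way to stop the particle. One obstacle delays the start of the forward run, a second one ends it early, and the backward run cancels what is left.

We say that a point with $b=-3/4-a$ is an obstacle of height $a$. With $w(f)=(\Gamma^2-f^2)^{-1/2}$, define

$$D(a)=\int_{3/4+a}^\Gamma v_+w\,df,\qquad B(\chi)=2\int_{3/2+\chi}^\Gamma v_-w\,df, \tag{13}$$

where $B(\chi)=0$ if $\Gamma\le3/2+\chi$. By Eq. (5), $D(a)/\Omega$ is the distance run in a quarter period while the drive exceeds $3/4+a$. The length of the backward run is $B(0)/\Omega$. Let

$$Q_\chi=\min\{a_1^2+a_2^2:\ 0\le a_i\le\Delta,\ \ D(a_1)+D(a_2)\le B(\chi)\}. \tag{14}$$

Since $V>0$, we have $2D(0)>B(0)$, and so $Q_0>0$.

We prove that, under slow driving,

$$\tfrac12\min(\Delta^2,Q_0)-o(1)\ \le\ \epsilon^2\ln\frac1{\alpha_P}\ \le\ \tfrac12\min(\Delta^2,Q_\chi)+o(1). \tag{15}$$

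The left inequality holds for every $\Lambda$. The right one holds for $\Lambda\le1/5$, with $\chi=10\Lambda^{-2}e^{-2/\Lambda^2}$. For the values $\Lambda\le0.095$ of [8] we have $\chi<10^{-90}$, so the two sides agree for all practical purposes. We also prove that, for $\Lambda\le1/5$,

$$Q_\chi\le9/2\qquad\text{for every }\Gamma . \tag{16}$$

Thus the action never exceeds $9/4$, whereas the static criterion gives $(\Gamma-3/4)^2/2$. The static exponent is wrong for all $\Gamma\ge3$.

Letting $\epsilon$ decrease sufficiently fast with $\Omega$ shows that the bounds (15) also hold for $S(\Omega)$ as $\Omega\to0$.

### 4.1 Motion through a few rough wells

Fix a small $\delta>0$, and call a well *rough* if $|b-F|>\delta$ somewhere in it. Suppose that $W$ contains at most $K$ rough wells, with $K$ fixed. We write $\omega(\delta)$ for quantities that tend to zero with $\delta$ and do not depend on $K$.

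Since $\ddot z=b'(z)\dot z+\Gamma\Omega\cos\theta$, the quantity $\dot z\exp(-\int b'\,d\tau)$ is strictly monotone in each quarter period. The velocity therefore changes sign at most once per quarter. One period thus splits into $O(K+1)$ arcs, each lying inside one rough well or outside all of them.

An arc of the first kind has displacement at most $2\pi$. On the other arcs we compare with $F\pm\delta$ and use Eq. (5). For any phase interval $I$ this gives

$$\Big|\Omega[z]_I-\int_{I'}v(\Gamma\sin\theta)\,d\theta\Big|\le\omega(\delta)+o(1), \tag{17}$$

where $I'\subset I$ is the set of phases spent outside rough wells. Two further facts will be used.

(a) If $|\dot z|\ge c$ throughout $I$, then $|I\setminus I'|=O(\Omega)$, so $I'$ may be replaced by $I$.

(b) During the positive half period the particle never retreats by more than $2\pi(K+2)$. Indeed, each well that is not rough contains a point with $b>0$, which cannot then be crossed leftwards.

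### 4.2 Upper bound on the rate

By (G), having more than $K$ rough wells in $W$ is negligible if $K=K(\delta)$ is large. Suppose that there is a trap $z\in[0,\ell]$. One possibility is that $b\le-\Gamma+\delta$ somewhere on its orbit during the first period. This has cost at least $(\Delta-\delta)^2/2$.

Otherwise $\dot z\ge\delta/2$ during the phase interval in which the drive exceeds $\Gamma-\delta/2$. Let $A_1$ and $A_2$ be the sets visited in the positive half period before and after this interval. By (b), their distance is at least $c/\Omega$. Put

$$a_i=\max\Big\{0,\ \max_{A_i}(-b-\tfrac34)\Big\}\le\Delta-\delta .$$

Since $F\ge-3/4$, each $A_i$ contains a point with $\epsilon|\xi|\ge a_i$.

The velocity is at least $\delta/2$ from the moment the drive rises above $3/4+a_1+\delta/2$ until it falls below $3/4+a_2+\delta/2$. Eq. (17) and (a) give

$$0\ge\Omega[P(z)-z]\ge D(a_1)+D(a_2)-B(0)-\omega(\delta)-o(1).$$

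By continuity and compactness in Eq. (14), $a_1^2+a_2^2\ge Q_0-\omega(\delta)$. By (G), this second possibility has cost at least $[Q_0-\omega(\delta)]/2$, apart from negligible events. Letting $\delta\to0$ proves the left inequality of Eq. (15).

### 4.3 A bound independent of the amplitude

If $\Gamma\le9/4$, the pair $(\Delta,\Delta)$ proves Eq. (16). For $\Gamma>9/4$ we show that $(3/2,3/2)$ is admissible in Eq. (14). This amounts to

$$\int_{9/4}^\Gamma(v_+-v_-)\,w\,df\le\int_{3/2+\chi}^{9/4}v_-w\,df . \tag{18}$$

Eq. (3) gives $v_+(9/4)<2.03$ and $v_-(9/4)>1.83$. Above threshold, $v_\pm$ are harmonic means of the affine functions $f\pm F(z)$. They are therefore concave and at most $f$. By Eq. (4), $f^4(1/v_--1/v_+)$ decreases with $f$. For $f\ge9/4$ it follows that

$$f^2(v_+-v_-)\le(9/4)^4\Big(\frac1{1.83}-\frac1{2.03}\Big)<1.39 .$$

Also $\int_{9/4}^\Gamma f^{-2}w\,df\le4/(9\Gamma)$. The left side of Eq. (18) is thus below $0.62/\Gamma$. By concavity and $w\ge1/\Gamma$, the right side is at least $(\frac38\cdot1.83-2\chi)/\Gamma>0.68/\Gamma$. This proves Eq. (16).

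### 4.4 Construction of the trap

By Eq. (7), only the case $Q_\chi<\Delta^2$ remains. Increase a minimizing pair slightly, so that $a_i<\min(\Delta,5/2)$ and

$$D(a_1)+D(a_2)<d<B(\chi)$$

for some $d$. Take $y_1=z_*$ and $y_2\in z_*+2\pi\mathbb Z$ with $\Omega(y_2-y_1)\to d$.

The negative lobes of $r$ could obstruct the backward run. They are controlled by

$$F(z)-a\,r(z-z_*)\le\tfrac32+\chi\qquad(0\le a\le5/2,\ \ \Lambda\le1/5). \tag{19}$$

There are three ranges to check.

* For $|z-z_*|\le1$, we have $F<0.2$ and $-r\le2e^{-3/2}<0.45$.
* For $1\le|z-z_*|\le2$, we have $F<1.49$ and $-r<10^{-3}$.
* For $|z-z_*|\ge2$, we have $-r\le4\Lambda^{-2}e^{-2/\Lambda^2}$.

Now require $-a_i-2\delta\le\epsilon\xi(y_i)\le-a_i-\delta$ for $i=1,2$. This event has probability at least $\exp[-(a_1^2+a_2^2+\omega(\delta))/2\epsilon^2]$. The residual of $\epsilon\xi$ after regression on these two values is independent of them. By Eq. (8), it is below $\delta/2$ in absolute value on $W$ with probability tending to one. On the intersection of the two events,

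$$\Big|b-F+\sum_ia_i\,r(\cdot-y_i)\Big|\le3\delta\ \text{ on }W,\qquad b(y_i)\le-\tfrac34-a_i .$$

Hence $b\le3/2+\chi+4\delta$ on $W$, and Eq. (17) applies with $4\delta$ in place of $\delta$.

Start a particle at $y_1$, with $\delta$ small. It cannot pass $y_1$ before the drive reaches $3/4+a_1$. By Eq. (17), it is still left of $y_2$ when the drive has fallen to $3/4+a_2$. It then cannot pass $y_2$ for the rest of the period.

While the drive is below $-3/2-\chi-5\delta$, the velocity is at most $-\delta$. By Eq. (17) and (a), the negative half period moves the particle back by at least $[B(\chi)-\omega(\delta)-o(1)]/\Omega$. This exceeds $y_2-y_1$, so $y_1$ is a trap. Letting $\delta\to0$, and letting $(a_1,a_2)$ approach the minimizer, completes the proof of Eq. (15).

## 5. TRAPPING RATE WITH ITS PREFACTOR

We now assume $Q_0>\Delta^2$. This holds for $3/4<\Gamma\le3/2$, where $B(0)=0$ and $Q_0=2\Delta^2$. It therefore covers all the amplitudes reported in [8]. Put

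$$\kappa=\frac32+\frac{3\Delta}{\Lambda^2},\qquad \nu=\sqrt{\Gamma/\kappa}.$$

We prove that, under slow driving,

$$\boxed{\ \alpha_P=\frac{1+o(1)}{\pi}\sqrt{1+\frac{2\Delta}{\Lambda^2}}\ \frac{e^{-u^2/2}}{\sqrt{2\pi}\,u},\qquad u=\frac{\Delta+\frac34\sigma-(1+o(1))\,\nu\Omega}{\epsilon}\ } \tag{20}$$

If $\Omega=O(\epsilon^2)$, the $o(1)$ inside $u$ may be dropped, and the relative error of the explicit formula tends to zero. Letting $\epsilon$ instead decrease sufficiently fast with $\Omega$ gives

$$S(\Omega)=\tfrac12\Delta^2-\Delta\nu\,\Omega+o(\Omega). \tag{21}$$

In this section an event is *exceptional* if its cost is strictly greater than $\Delta^2/2$. Such events do not contribute to Eq. (20). Let $W'=[-R/2,\ell+R/2]$. By Sec. 4.2, for every small $\delta$, a trap in $[0,\ell]$ requires $b\le-\Gamma+\delta$ somewhere in $W'$, apart from an exceptional event.

### 5.1 Shape of the obstacle

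Given $\zeta>0$, we claim that the following holds for small $\delta$, apart from an exceptional event. If $b\le-\Gamma+\delta$ somewhere in $W'$, then

$$\|b-b_*\|_{C^2(W)}\le\zeta,\qquad b_*=F-\Delta\,r(\cdot-y_*), \tag{22}$$

for some minimum $y_*$ of $F$.

Indeed, at some point $y$ of the grid of mesh $\epsilon$,

$$-\epsilon\xi(y)\ge\Delta+[F(y)+\tfrac34]-2\delta .$$

Write $\xi=\xi(y)\,r(\cdot-y)+\xi^\perp$. The residual $\xi^\perp$ is independent of $\xi(y)$ and obeys Eq. (8). Fix $\eta>0$ and combine the last inequality with each of three events:

* $F(y)+3/4>\eta$ gives cost at least $(\Delta+\eta-2\delta)^2/2$;
* $-\epsilon\xi(y)>\Delta+\eta$ gives cost at least $(\Delta+\eta)^2/2$;
* $\|\epsilon\xi^\perp\|_{C^2(W)}>\eta$ gives cost at least $(\Delta-2\delta)^2/2+c\eta^2$.

All three are exceptional for small $\delta$. If none occurs, then $y$ is within $C\sqrt\eta$ of a minimum of $F$, and the norm in Eq. (22) is at most $C\sqrt\eta$. This proves the claim.

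The function $b_*$ has the unique global minimum $-\Gamma$, at $y_*$, with curvature $\kappa$. Outside any neighborhood of $y_*$ it is bounded away from $-\Gamma$. Fix $\lambda>1$, then choose $\rho<1/4$ small, and then $\zeta$ small. Under Eq. (22), $b$ has a unique global minimum $-\Gamma+m$ on $W$, at a point $y_0$. With $x=z-y_0$,

$$\frac{\kappa x^2}{2\lambda^2}\le b+\Gamma-m\le\frac{\lambda^2\kappa x^2}2\quad(|x|\le\rho),\qquad b+\Gamma\ge c_1>0\quad(|x|\ge\rho). \tag{23}$$

### 5.2 Dynamical threshold

The static criterion is $m\le0$. We show that the true threshold is $m\simeq\nu\Omega$. Let $\vartheta=\theta-\pi/2$, so that the drive is $\Gamma\cos\vartheta$.

*If $m\le\lambda^{-2}\nu\Omega$, there is a trap within $\rho$ of $y_0$.* Consider the periodic curve

$$X=\lambda^{-2}\nu\,\psi(\vartheta),\qquad \psi=\frac\rho\nu\tanh\Big(\frac\nu\rho\sin\vartheta\Big).$$

We have $|X|\le\rho$ and $\psi^2\le\sin^2\vartheta\le2(1-\cos\vartheta)$. By Eq. (23), the particle velocity on this curve is at most

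$$m-\Gamma(1-\lambda^{-2})(1-\cos\vartheta).$$

Since $\psi'$ is smooth and even with $\psi'(0)=1$, the velocity of the curve satisfies

$$\dot X\ge\lambda^{-2}\nu\Omega\,[1-C(1-\cos\vartheta)].$$

For small $\Omega$ the curve is thus never slower than the particle, and cannot be overtaken. Its position at phase zero is a trap.

*If $m\ge\lambda^2\nu\Omega$, there is no trap in $[0,\ell]$.* First note that $D(0)>B(0)$. Otherwise $(0,\Delta)$ would be admissible in Eq. (14), giving $Q_0\le\Delta^2$. Choose small $\vartheta_0,\delta'>0$ with

$$\Gamma\vartheta_0+\omega(\delta')<D(0)-B(0).$$

For $\zeta<\delta'/2$, the wells that are rough at level $\delta'$ lie in a region $|x|\le L$, with $L$ fixed.

Suppose that an orbit avoids this region throughout $-\pi/2\le\vartheta\le-\vartheta_0$, or throughout $\vartheta_0\le\vartheta\le\pi/2$. By Eq. (17) its net displacement in the period is positive. The orbit of a trap must therefore visit the region in both intervals. We show that this is impossible.

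Choose $\vartheta_1>0$ so small that

$$\sqrt\lambda\,\vartheta_1<\vartheta_0,\qquad x_1:=\lambda^2\nu\vartheta_1\le\rho,\qquad \lambda^2\Gamma\vartheta_1^2/2\le c_1 .$$

For $|x|\ge x_1$ and $|\vartheta|\le\sqrt\lambda\,\vartheta_1$, Eq. (23) gives

$$\dot x\ge(\lambda^2-\lambda)\Gamma\vartheta_1^2/2>0 . \tag{24}$$

After the first visit, $x\ge-C$ by (b). The interval $-\sqrt\lambda\,\vartheta_1\le\vartheta\le-\vartheta_1$ lasts a time of order $1/\Omega$. By Eq. (24), $x\ge-x_1$ at its end.

On the line $X=\lambda^2\nu\vartheta$, $|\vartheta|\le\vartheta_1$, the particle velocity is at least $m+(\lambda^2-1)\Gamma\vartheta^2/2\ge\dot X$. The particle cannot fall behind this line, so $x\ge x_1$ at $\vartheta=\vartheta_1$.

Eq. (24) then carries it a distance of order $1/\Omega$ further before $\vartheta=\vartheta_0$. By (b), the second visit cannot occur.

Apart from exceptional events, we have shown that

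$$\Big\{\min_{[R,\ell-R]}b\le-\Gamma+\lambda^{-2}\nu\Omega\Big\}\subset\{Z\le\ell\}\subset\Big\{\min_Wb\le-\Gamma+\lambda^2\nu\Omega\Big\}. \tag{25}$$

### 5.3 Density of obstacles

Now let $m\to0$ be a deterministic level, and put $u=(\Delta+3\sigma/4-m)/\epsilon$. We compute the probability that $b$ reaches $-\Gamma+m$ in either interval of Eq. (25).

For the upper bound we use Rice's formula [15]. The mean number of downcrossings of this level in one well is

$$\int_0^{2\pi}\frac1\epsilon\,\varphi\Big(u+\frac{(1-\sigma)(F+3/4)}\epsilon\Big)\ \mathrm E\big[(1-\sigma)F'+\epsilon\xi'\big]_-\,dz ,$$

where $[\cdot]_-$ is the negative part. Substitute $z=y_*+\epsilon x$ near each minimum of $F$. By dominated convergence, each minimum contributes asymptotically

$$\epsilon\,\varphi(u)\int e^{-3\Delta x^2/4}\,\mathrm E\big[\tfrac32x+\xi'\big]_-dx=\frac{\epsilon\,\varphi(u)}\Delta\sqrt{\frac{2\kappa}3}\sim\frac{\varphi(u)}u\sqrt{\frac{2\kappa}3}. \tag{26}$$

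The endpoints of the intervals are maxima of $F$, so starting below the level is exceptional.

For the lower bound, condition on the residual $\xi^\perp$ at $y_*$. It satisfies $\xi^\perp(y_*+x)=gx+O(x^2)$, where $g=\xi'(y_*)$ has variance $3/\Lambda^2$. At $x=-\epsilon g/\kappa$, the inequality $b(y_*+x)\le-\Gamma+m$ reads

$$-\xi(y_*)\ge u+\frac{\kappa x^2}{2\epsilon}+gx+o(\epsilon)=u-\frac{\epsilon g^2}{2\kappa}+o(\epsilon).$$

Its conditional probability, divided by $\varphi(u)/u$, tends to $e^{\Delta g^2/2\kappa}$. The mean of this limit is $\sqrt{2\kappa/3}$. By Fatou's lemma, Eq. (26) is also an asymptotic lower bound for the probability of reaching the level within $\rho$ of $y_*$. By Eq. (23), the events for different minima are disjoint apart from an exceptional event, so their probabilities add.

There are two minima per length $2\pi$, and both intervals in Eq. (25) have length $(1+o(1))\ell$. Thus $\alpha_P$ lies asymptotically between the values of $\pi^{-1}\sqrt{2\kappa/3}\,\varphi(u)/u$ at $m=\lambda^{\mp2}\nu\Omega$. Since $2\kappa/3=1+2\Delta/\Lambda^2$ and $\lambda>1$ is arbitrary, Eq. (20) follows.

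### 5.4 Comparison with published simulations

Two values of $\alpha_P$ are quoted in the figure captions of [8], both for $\Omega=0.1$. The table evaluates Eq. (20) with the $o(1)$ terms dropped. The static column also omits the term $\nu\Omega$. The second caption does not state $\sigma$, so we use the value $0.025$ given elsewhere in [8].

| $\Gamma$ | $\Lambda$ | $\sigma$ | Static | Eq. (20) | Ref. [8] |
|---|---|---|---|---|---|
| 1.50 | 0.085 | 0.025 | $8.2\times10^{-4}$ | $9.3\times10^{-4}$ | $10.4\times10^{-4}$ |
| 1.47 | 0.095 | 0.025 | $2.5\times10^{-4}$ | $3.0\times10^{-4}$ | $3.37\times10^{-4}$ |

The frequency term removes about half of the static discrepancy. Here $u$ is only about 3.6 and 3.8, and we have no error bound at these finite values. The comparison is therefore only indicative.

## 6. CHARACTERIZATION OF ANOMALOUS DIFFUSION

To pass from trapping positions to time dependence, we must show that obstacles which almost trap the particle do not delay it appreciably. With $t=\alpha_PV\tau$, we prove in both limits that, for each fixed $t_0$,

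$$\sup_{t\le t_0}\big|\alpha_Pz(\tau)-\min(t,\alpha_PZ)\big|\to0\quad\text{in probability}. \tag{27}$$

The variables $\alpha_PZ_{\mu_0}\le\alpha_PZ$ have the same limit law by Sec. 3.2. Their difference therefore tends to zero in probability. We may also assume $Z_{\mu_0}>0$ and $Z\le x/\alpha_P$, with $x$ large.

Let $z_n=P^n(0)$, and let $n_*$ be the first index with $z_n\ge Z_{\mu_0}$. For $n<n_*$, the orbit from $z_n$ under $b-\mu_0$ advances in one period. The orbit under $b$ leads it by a distance $d\ge0$ that obeys $\dot d\ge\mu_0-Md$. Hence $z_{n+1}-z_n\ge c\mu_0$, and each well contains $O(1/\mu_0)$ of these points.

Call a well *quiet* if $|b-F|\le\delta$ within a distance $R$ of it. By Eq. (8), failure has positive cost. Consider the periods before $n_*$ that begin in wells which are not quiet. Their mean total duration is at most

$$C\,\frac x{\alpha_P}\,\frac T{\mu_0}\,e^{-c\delta^2/\epsilon^2}=o(1/\alpha_P).$$

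Group the periods into runs of $N$, with $N$ fixed. A run beginning in a quiet well has mean velocity between $V(-\delta,\Omega)-2\pi/NT$ and $V(\delta,\Omega)+2\pi/NT$. The other runs have bounded speed and total duration $o(1/\alpha_P)$.

Taking $\delta$ small and $N$ large gives $\alpha_Pz(\tau)=t+o(1)$, uniformly for $t\le t_0$ and $\tau\le n_*T$. For $n\ge n_*$ the points $z_n$ stay in $[Z_{\mu_0},Z]$. This proves Eq. (27).

The moments also converge. The event $|z(\tau)|>y\tau$ requires $|b|>y-\Gamma$ somewhere in $[-y\tau,y\tau]$. Since $\tau\le e^{\Delta^2/\epsilon^2}$, Eq. (8) bounds its probability by $e^{-y}$ for all large $y$, uniformly in $\epsilon$. All powers of $\alpha_Pz(\tau)$ are therefore uniformly integrable. Eqs. (9) and (27) give

$$\alpha_P^k\,\overline{z(\tau)^k}\to k\int_0^tx^{k-1}e^{-x}dx , \tag{28}$$

where the bar is the disorder average. In particular,

$$\alpha_P^2\,C_2\to\mathcal C(t)=1-2te^{-t}-e^{-2t}=\frac{t^3}3-\frac{t^4}3+O(t^5). \tag{29}$$

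This is the scaling function proposed in [8]. It now follows from Eq. (1), with its scales fixed by Eqs. (10), (15) and (20).

The exponent measured between $t$ and $2t$ tends to

$$\beta(t)=\log_2\frac{\mathcal C(2t)}{\mathcal C(t)}=3-\frac t{\ln2}+O(t^2). \tag{30}$$

The value 2.82 of [8] is $\beta(1/8)$. The power law at small $t$ in the scaling limit is $C_2\simeq\alpha_PV^3\tau^3/3$, with the same exponent as in the driven Lorentz gas [12].

Eq. (27) survives sufficiently weak thermal noise of strength $\Theta$. Let $Y$ be the Ornstein–Uhlenbeck process with unit relaxation rate driven by that noise, with $Y(0)=0$. If $\Theta\le\epsilon^3\mu_0^2$, the Borell–TIS inequality gives $(M+1)|Y|\le\mu_0$ for all $t\le t_0$, with probability tending to one. The variable $y=z-Y$ obeys

$$\dot y=b(y+Y)+Y+\Gamma\sin\Omega\tau .$$

It therefore lies between the noiseless orbits for $b\pm\mu_0$. The proof above applies to both of these orbits and gives the same limit.

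## 7. CONCLUSIONS

We have derived the exponential trapping law and the superdiffusive transient of a weakly disordered rocking ratchet from its equation of motion, and we have calculated the rate that controls both.

At fixed frequency the rate is given by a variational problem whose value is strictly below the static one. For slow driving of moderate amplitude, a single obstacle traps the particle even when the peak drive exceeds its strength by up to $\Omega\sqrt{\Gamma/\kappa}$, to leading order. This leads to the explicit rate (20). For strong, slow driving and $\Lambda\le1/5$, pairs of obstacles are more effective, and the trapping length is at most $\exp[(9/4+o(1))/\epsilon^2]$ at every fixed amplitude.

The prefactor at fixed frequency and in the two-obstacle regime remains to be found. The two-obstacle action is determined only up to the small parameter $\chi$ in Eq. (15). We also do not claim that the bound on the thermal noise is optimal.
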